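# A short proof that strongly positively recurrent H-flows have a measure of maximal entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Florio, Schapira and Vaugon proved that an H-flow whose Gurevich entropy exceeds its Gurevich entropy at infinity has an invariant probability measure whose Kolmogorov–Sinai, Brin–Katok and Katok entropies all equal the Gurevich and variational entropies. We give a short proof from the axioms. We average over closed orbits only at periods where a weighted orbit count sets a record. This gives an upper Gibbs bound with no subadditivity estimate. The proof needs neither a smooth structure nor the Lipschitz hypothesis.

## 1. Introduction

### Setting

Let $\varphi$ be a continuous flow on a nonempty metric space $(M,d)$ whose closed balls are compact. For $T>0$ and compact $K$, put
$$d_T(x,y)=\max_{0\le t\le T}d(\varphi_tx,\varphi_ty),\qquad B(x,\varepsilon,T)=\{y:d_T(x,y)<\varepsilon\},\qquad K_T=K\cap\varphi_{-T}K .$$
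Every invariant probability measure $\mu$ satisfies
$$\mu(K_T)\ge 2\mu(K)-1. \tag{1}$$
We assume the following throughout.

* **(H1) Speed.** There is no fixed point, and there is $b>0$ with $d(x,\varphi_tx)\le b|t|$ for all $x,t$.
* **(H2) Transitivity.** For nonempty open sets $U,V$, there are arbitrarily large $t$ with $\varphi_tU\cap V\ne\emptyset$.
* **(H3) Finite exact shadowing.** For compact $K$, $\delta>0$ and $N\ge1$, there is $\eta>0$ with the following property. Suppose $N$ orbit segments $\varphi_{[0,t_i]}x_i$ start in $K$, and $d(\varphi_{t_i}x_i,x_{i+1})<\eta$ for $i<N$. Then some $y$ satisfies $d_{t_i}(\varphi_{t_1+\dots+t_{i-1}}y,x_i)<\delta$ for all $i$.
* **(H4) Closing.** For $x\in M$ and $\varepsilon>0$, there are $\delta,T_0>0$ with the following property. If $d(x,y)<\varepsilon$, $t\ge T_0$ and $d(\varphi_ty,y)\le\delta$, then there are $p$ and $\tau\in[t-\varepsilon,t+\varepsilon]$ with $\varphi_\tau p=p$ and $d_t(p,y)\le\varepsilon$.
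* **(H5) Expansivity.** For $\nu>0$, there is $\varepsilon>0$ with the following property. If $s:\mathbb R\to\mathbb R$ is continuous, $s(0)=0$, and $d(\varphi_tx,\varphi_{s(t)}y)\le\varepsilon$ for all $t$, then $y\in\varphi_{[-\nu,\nu]}x$.

An *H-flow* [FSV, §2] is a $C^1$ flow on a complete connected Riemannian manifold that satisfies (H1)–(H5), a uniform lower bound on the speed, and a uniform Lipschitz bound on $\varphi_t$ for $|t|\le1$. By the Hopf–Rinow theorem, our setting includes all H-flows.

The entropies below are those of [FSV, §3].

**Gurevich entropies.** A closed orbit $\gamma$ has a least period $\ell(\gamma)>0$ and carries an invariant probability measure $\mu_\gamma$. A *reference set* is a compact set $W$ with nonempty interior. Fix $\sigma>0$. Let $\mathcal P_W(L)$ be the set of pairs $(\gamma,k)$ such that $\gamma$ meets $W$, $k\ge1$ is an integer, and $k\ell(\gamma)\in[L,L+\sigma]$. Then
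$$h_{\rm Gur}=\limsup_{L\to\infty}\frac1L\log\#\mathcal P_W(L),$$
$$h^\infty_{\rm Gur}=\inf_W\,\lim_{\alpha\to0}\,\limsup_{L\to\infty}\frac1L\log\#\{(\gamma,k)\in\mathcal P_W(L):\mu_\gamma(W)<\alpha\}.$$
Lemma 4 reproves that $h_{\rm Gur}$ does not depend on $W$ or $\sigma$.

**Entropies of an invariant probability measure $\mu$.** For a partition $\xi$, put $\xi^n=\bigvee_{i=0}^{n-1}\varphi_{-i}\xi$. The Kolmogorov–Sinai entropy $h_{\rm KS}(\mu)$ is the supremum of $\lim_n H_\mu(\xi^n)/n$ over countable partitions of finite entropy, or equivalently over finite partitions. The variational entropy is $h_{\rm var}=\sup_\mu h_{\rm KS}(\mu)$.

Let $S_\mu(T,\varepsilon,\theta)$ be the least number of balls $B(x,\varepsilon,T)$ whose union has measure at least $\theta$. The Katok and Brin–Katok entropies are
$$h_{\rm Kat}(\mu)=\inf_{0<\theta<1}\ \sup_{\varepsilon>0}\ \limsup_{T\to\infty}\frac1T\log S_\mu(T,\varepsilon,\theta),$$
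$$\overline h_{\rm BK}(\mu)=\sup_K\ \sup_{\varepsilon>0}\ \operatorname*{ess\,sup}_{x\in K}\ \limsup_{T\to\infty,\ \varphi_Tx\in K}-\frac1T\log\mu(B(x,\varepsilon,T)),$$
$$\underline h_{\rm BK}(\mu)=\inf_K\ \sup_{\varepsilon>0}\ \operatorname*{ess\,inf}_{x\in K}\ \liminf_{T\to\infty,\ \varphi_Tx\in K}-\frac1T\log\mu(B(x,\varepsilon,T)).$$
Here $K$ ranges over compact sets of positive measure. The inner limits make sense almost everywhere by Poincaré recurrence, and $\underline h_{\rm BK}\le\overline h_{\rm BK}$.

> **Theorem.** Assume (H1)–(H5) and $h^\infty_{\rm Gur}<h_{\rm Gur}$. Then $h_{\rm Gur}<\infty$, and there is an invariant probability measure $m$ with
> $$h_{\rm KS}(m)=\underline h_{\rm BK}(m)=\overline h_{\rm BK}(m)=h_{\rm Kat}(m)=h_{\rm Gur}=h_{\rm var}.$$

### Previous work

For H-flows, this is Theorem 1.1 of Florio, Schapira and Vaugon [FSV]. Following Bowen [B], they take a limit of averages over closed orbits. To compute its entropy, they show that $h_{\rm Gur}$ is a true limit, develop a theory of chord counting, and prove two subadditivity inequalities. The harder inequality requires statistics on the returns of closed orbits to a compact set. They also use entropy comparison theorems of Katok [K], Brin–Katok [BK] and Riquelme [R], and the non-ergodic Shannon–McMillan–Breiman theorem.

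Climenhaga, Thompson and Wang [CTW] independently proved existence, uniqueness and a Gibbs property for equilibrium states of non-compact flows. Their hypotheses are different. They allow a weaker form of expansivity, but they assume specification with prescribed transition times and define strong positive recurrence through separated sets. Their route to existence goes through uniform two-sided counting bounds and tightness.

For geodesic flows in pinched negative curvature, existence under an entropy gap at infinity was proved earlier by Patterson–Sullivan theory [ST, GST] and by semicontinuity of entropy under escape of mass [V].

### What is new

Let $z_n$ be, roughly, the total length of the closed orbits that meet $W$ and have period about $n$. Cut a segment of length $T$ out of such an orbit and close up the rest. This shows that the average over these orbits gives a dynamical ball of length $T$ a mass of at most
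$$C\sum_{k\le n-T+R}z_k\Big/z_n .$$
In [FSV] and [CTW], ratios of this kind are controlled by substantial counting estimates. We instead *choose* $n$ so that the ratio is small. For $0<s<h_{\rm Gur}$ the sequence $e^{-sn}z_n$ is unbounded, so it sets infinitely many records. At a record, the ratio is $O(e^{-sT})$ by a geometric series. We then let $s\uparrow h_{\rm Gur}$.

This removes both subadditivity inequalities, the return statistics, the chord theory and the need for a true limit. We never have to control the length of a connecting segment, except by an upper bound. Section 4 then obtains all the entropy identities directly, with no lower Gibbs bound and no ergodic theorem. Only textbook measure theory and basic properties of Shannon entropy are used without proof.

Since no smoothness is used, the theorem also applies to closed invariant subsets on which (H1)–(H5) hold, an extension suggested in [FSV, §1]. We do not address uniqueness, or the results of [FSV] other than Theorem 1.1.

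Selecting record indices is a classical device [PS]. It plays a role here similar to that of Patterson's auxiliary weight [P]. Other borrowed ideas are credited where they are used.

## 2. Closed orbits and covering numbers

For a reference set $W$ and an integer $n\ge1$, let $\Gamma_n(W)$ be the set of closed orbits that meet $W$ and satisfy $n-1<\ell(\gamma)\le n$. Put
$$\lambda_n^W=n\sum_{\gamma\in\Gamma_n(W)}\mu_\gamma,\qquad z_n(W)=\lambda_n^W(M)=n\,\#\Gamma_n(W),\qquad Z_W(L)=\sum_{n\le L}z_n(W).$$
An arc of duration $r$ on $\gamma\in\Gamma_n(W)$ has $\lambda_n^W$-mass $n\min(1,r/\ell(\gamma))$. Hence, for $p\in\gamma$,
$$\lambda_n^W(\varphi_{[0,r]}p)\ge r\quad(0<r\le1),\qquad \lambda_n^W(\varphi_{[-1,1]}p)\le4. \tag{2}$$

Let $N(K,T,\varepsilon)$ be the least number of Borel sets of $d_T$-diameter at most $\varepsilon$ needed to cover, or equivalently to partition, $K_T$. It is finite by compactness.

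The next three lemmas are forms of the standard separation and closing arguments [BW, K]; compare [FSV, §§2 and 4].

**Lemma 1.** *There are $\varepsilon_0,C_0>0$ such that $\lambda_n^W(A)\le C_0$ for all $W$, all $n$, and all Borel sets $A$ of $d_n$-diameter at most $2\varepsilon_0$.*

*Proof.* Let $3\varepsilon_0$ be the constant given by (H5) for $\nu=1$. Suppose $p,q\in A$ have least periods $\ell,\ell'\in(n-1,n]$ with $|\ell-\ell'|\le\varepsilon_0/b$. The function $t\mapsto d(\varphi_tp,\varphi_{t\ell'/\ell}\,q)$ is $\ell$-periodic. On $[0,\ell]$ it is at most $d_n(p,q)+b|\ell-\ell'|\le3\varepsilon_0$. So $q\in\varphi_{[-1,1]}p$ by (H5).

Divide $(n-1,n]$ into $\lceil b/\varepsilon_0\rceil$ equal intervals. The points of $A$ with least period in any one of them lie on a single arc $\varphi_{[-1,1]}p$. By (2), we can take $C_0=4\lceil b/\varepsilon_0\rceil$. ∎

**Lemma 2.** *For a reference set $W$, a compact set $K$ and $\varepsilon>0$, there is $R>0$ with the following property. For all $T>0$ and $x\in K_T$, some closed orbit of least period at most $T+R$ meets both $W$ and $B(x,\varepsilon,T)$.*

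*Proof.* Decreasing $\varepsilon$ and enlarging $K$, we may assume that $W$ contains the open $\varepsilon$-ball about some $w\in K$. Put $\rho=\varepsilon/3$, and let $K'$ be the closed $\rho$-neighbourhood of $K$.

Cover $K'$ by finitely many open $\rho$-balls and apply (H4) to each. This gives $\delta\in(0,\rho)$ and $T_0>\rho$ with the following property: if $y\in K'$, $t\ge T_0$ and $d(\varphi_ty,y)\le3\delta$, then some periodic point $p$ of least period at most $t+\rho$ satisfies $d_t(p,y)\le\rho$.

Let $\eta\le\delta$ be given by (H3) for $K'$, $\delta$ and three segments. Cover $K$ by finitely many nonempty open sets $U_i\subset K'$ of diameter less than $\eta$, with $w\in U_0$. By (H2), fix for each pair $(i,j)$ an orbit segment $c_{ij}$ from $U_i$ to $U_j$ of duration at least $T_0$. Let $D$ be the largest of these durations.

Now let $x\in K_T$, say $x\in U_i$ and $\varphi_Tx\in U_j$. The three segments $\varphi_{[0,T]}x$, $c_{j0}$, $c_{0i}$ have total duration $t\in[T_0,T+2D]$, and they are $\delta$-shadowed by the orbit of some $y$. We have $d(y,x)<\delta$ and $d(\varphi_ty,x)<\delta+\eta$, so we obtain a periodic point $p$ as above. It satisfies $d_T(p,x)<\rho+\delta<\varepsilon$, and its orbit passes within $\rho+\delta+\eta<\varepsilon$ of $w$. Take $R=2D+\rho$. ∎

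**Lemma 3.** *For a reference set $W$, a compact set $K$ and $\varepsilon>0$, there are $C,R>0$ such that*
$$N(K,T,\varepsilon)\le C\,Z_W(T+R)\qquad\text{for all }T>0.$$

*Proof.* Let $E\subset K_T$ be a maximal set whose points are at mutual $d_T$-distance at least $\varepsilon/2$. The balls $B(x,\varepsilon/2,T)$, $x\in E$, cover $K_T$. So $N(K,T,\varepsilon)\le\#E$.

Let $R-1$ be the constant of Lemma 2 at scale $\varepsilon/8$, and put $r=\min(1,\varepsilon/(8b))$. For $x\in E$, the ball $B(x,\varepsilon/8,T)$ contains a point $p$ whose orbit belongs to $\Gamma_n(W)$ for some $n\le T+R$. By (H1), $\varphi_{[0,r]}p\subset B(x,\varepsilon/4,T)$. By (2), each of the disjoint balls $B(x,\varepsilon/4,T)$, $x\in E$, therefore has mass at least $r$ for the measure $\sum_{n\le T+R}\lambda_n^W$. Hence $r\,\#E\le Z_W(T+R)$. ∎

We now check that $Z_W$ computes the Gurevich entropy.

**Lemma 4.** *Each $\Gamma_n(W)$ is finite. The number $h=\limsup_{L\to\infty}\frac1L\log Z_W(L)$ lies in $[0,\infty]$, does not depend on $W$, and equals $h_{\rm Gur}$ for every choice of $W$ and $\sigma$.*

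*Proof.* Let $V,W$ be reference sets and $K=\varphi_{[0,2]}V$. Each $\gamma\in\Gamma_n(V)$ contains an arc $\varphi_{[0,1]}p$ with $p\in V$. This arc lies in $K_n$, because $\varphi_n=\varphi_{n-\ell(\gamma)}$ on $\gamma$. By (2) and Lemma 1,
$$\#\Gamma_n(V)\le\lambda_n^V(K_n)\le C_0\,N(K,n,\varepsilon_0)<\infty .$$
Lemma 3 now gives $Z_V(n)\le C_0C\,n^2Z_W(n+R)$. By symmetry, $h$ does not depend on $W$. Some closed orbit meets $W$ by Lemma 2, so $h\ge0$.

By finiteness, the closed orbits meeting $W$ have a shortest period $\ell_0>0$. Let $P(L)$ count the pairs $(\gamma,k)$ with $\gamma$ meeting $W$ and $k\ell(\gamma)\le L$. Then
$$Z_W(n)/n\le P(n)\le (n/\ell_0)\,Z_W(n),$$
so $P$ has upper growth rate $h$. Since $\#\mathcal P_W(L)\le P(L+\sigma)$, we get $h_{\rm Gur}\le h$. Conversely, $h_{\rm Gur}\ge0$ because $\mathcal P_W(L)$ is nonempty for arbitrarily large $L$. For $s>h_{\rm Gur}$, summing over intervals of length $\sigma$ then gives $P(L)=O(e^{sL})$. So $h\le h_{\rm Gur}$. ∎

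From now on, $h=h_{\rm Gur}$. By Lemmas 3 and 4, for every compact $K$, $\varepsilon>0$ and $s>h$ there is $C$ such that
$$N(K,T,\varepsilon)\le Ce^{sT}\qquad\text{for all }T>0. \tag{3}$$

## 3. The measure

**Proposition 5.** *Assume $h^\infty_{\rm Gur}<h$. Then $h<\infty$, and there is an invariant probability measure $m$ with the following property. For every compact $K$ there is $C_K\ge1$ such that*
$$m(B(x,\varepsilon_0,T))\le C_K\,e^{-hT}\qquad\text{for all }T>0\text{ and }x\in K_T. \tag{4}$$

*Proof.* If $h=0$, any $\mu_\gamma$ will do. Assume $h>0$, and choose real numbers
$$\max(0,h^\infty_{\rm Gur})<s_0<s_1<s_2<\cdots,\qquad s_j\to h .$$
The interval $(n-1,n]$ is covered by $\lceil1/\sigma\rceil$ intervals of length $\sigma$. So the definition of $h^\infty_{\rm Gur}$ gives a reference set $W$ and $\alpha>0$ such that
$$\#\{\gamma\in\Gamma_n(W):\mu_\gamma(W)<\alpha\}\le e^{s_0n}\qquad\text{for all large }n. \tag{5}$$
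Fix this $W$ and drop it from the notation.

**Step 1: records.** For each $j\ge1$, the sequence $(e^{-s_jn}z_n)_n$ is unbounded. Otherwise we would have $Z(L)=O(e^{s_jL})$, contradicting $s_j<h$. So there is $n_j\ge j$ at which this sequence exceeds $1$ and all its earlier terms:
$$z_{n_j}\ge e^{s_jn_j},\qquad z_k\le e^{-s_j(n_j-k)}z_{n_j}\quad(k\le n_j).$$
Put $c=(1-e^{-s_0})^{-1}$. Summing a geometric series gives
$$Z(n_j-u)\le c\,e^{-s_ju}z_{n_j}\qquad\text{for all real }u\ge0. \tag{6}$$

**Step 2: a nonzero limit.** This step is as in [FSV, §6.1]. Let $m_j=\lambda_{n_j}/z_{n_j}$, which is the average of the $\mu_\gamma$ over $\Gamma_{n_j}$. By (5), for large $j$ the proportion of these orbits with $\mu_\gamma(W)<\alpha$ is at most
$$n_je^{s_0n_j}/z_{n_j}\le n_je^{-(s_1-s_0)n_j}\longrightarrow0 .$$
Hence $\liminf m_j(W)\ge\alpha$.

Pass to a subsequence along which $m_j$ converges vaguely, that is, against compactly supported continuous functions. The limit $m_\infty$ is invariant and has mass at most $1$. Since $W$ is compact, $m_\infty(W)\ge\limsup m_j(W)\ge\alpha$. Put $m=m_\infty/m_\infty(M)$.

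**Step 3: the upper bound.** Given a compact set $K$, let
$$K'=\varphi_{[0,1]}\{y:d(y,K)\le\varepsilon_0\},$$
and take $C,R$ from Lemma 3 for $W$, $K'$ and $\varepsilon_0$. Let $T>R$, $x\in K_T$ and $B=B(x,\varepsilon_0,T)$. Consider $n=n_j>T$.

If $p\in B$ lies on an orbit $\gamma\in\Gamma_n$, then both $\varphi_Tp$ and $\varphi_np=\varphi_{n-\ell(\gamma)}p$ lie in $K'$. In other words, $\varphi_Tp\in K'_{n-T}$. Cover $K'_{n-T}$ by at most $CZ(n-T+R)$ Borel sets $A$ of $d_{n-T}$-diameter at most $\varepsilon_0$. Each set $B\cap\varphi_{-T}A$ has $d_n$-diameter at most $2\varepsilon_0$, so its $\lambda_n$-mass is at most $C_0$ by Lemma 1. By (6),
$$m_j(B)\le C_0C\,\frac{Z(n_j-T+R)}{z_{n_j}}\le c\,C_0C\,e^{-s_j(T-R)} .$$
Since $B$ is open, $m_\infty(B)\le\liminf m_j(B)$. Therefore
$$m(B)\le\alpha^{-1}c\,C_0C\,e^{-h(T-R)} .$$

If $h$ were infinite, all these balls would be null. Compactness would give $m(K_T)=0$, which contradicts (1) when $m(K)>1/2$. So $h<\infty$, and (4) holds for $T>R$. It also holds for $T\le R$ once we take $C_K\ge e^{hR}$. ∎

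## 4. The entropies

The rest of the proof uses only (1), (3), (4) and $0\le h<\infty$.

**Proposition 6.** *For every invariant probability measure $\mu$, each of $h_{\rm Kat}(\mu)$, $\overline h_{\rm BK}(\mu)$ and $h_{\rm KS}(\mu)$ is at most $h$.*

*Proof.* **Katok.** Given $\theta$, choose a compact $K$ with $2\mu(K)-1\ge\theta$. By (1), $S_\mu(T,\varepsilon,\theta)\le N(K,T,\varepsilon/2)$. Now apply (3).

**Brin–Katok.** Fix $K$, $\varepsilon$ and $s'>s>h$, and put $K'=\varphi_{[0,1]}K$. For each integer $n\ge1$, use (3) to partition $K'_n$ into at most $Ce^{sn}$ pieces of $d_n$-diameter at most $\varepsilon/2$. The pieces of measure less than $e^{-s'n}$ have total measure at most $Ce^{-(s'-s)n}$. By Borel–Cantelli, almost every $x$ lies in such a piece for only finitely many $n$.

If $x\in K_T$ and $n=\lceil T\rceil$, then $x\in K'_n$, and its piece is contained in $B(x,\varepsilon,T)$. So for almost every $x\in K$ we have $\mu(B(x,\varepsilon,T))\ge e^{-s'(T+1)}$ for all large $T$ with $\varphi_Tx\in K$. Thus $\overline h_{\rm BK}(\mu)\le s'$ for every $s'>h$.

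**Kolmogorov–Sinai.** As in [Mi], we approximate a partition from inside by compact sets. Let $\xi=\{A_1,\dots,A_k\}$ be a finite Borel partition and let $0<\delta<1/6$. Choose compact sets $F_a\subset A_a$ whose union $K$ has $\mu(K)>1-\delta$. Let $\varepsilon>0$ be smaller than the distance between any two of the $F_a$. Given $n$, let $\beta$ be the partition consisting of $M\setminus K_n$ and $N(K,n,\varepsilon)$ pieces of $K_n$ of $d_n$-diameter at most $\varepsilon$.

Fix an integer $0\le i<n$. Put $G=K_n\cap\varphi_{-i}K$ and $\mathcal G=\{G,M\setminus G\}$, so that $\mu(M\setminus G)<3\delta$. Two points of $G$ in the same piece of $\beta$ are sent by $\varphi_i$ into the same $F_a$. So on $G$ the partition $\beta$ determines $\varphi_{-i}\xi$, and
$$H_\mu(\varphi_{-i}\xi\mid\beta)\le H_\mu(\mathcal G)+H_\mu(\varphi_{-i}\xi\mid\beta\vee\mathcal G)\le\omega(\delta),$$
where $\omega(\delta)=-3\delta\log(3\delta)-(1-3\delta)\log(1-3\delta)+3\delta\log k$. Consequently
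$$H_\mu(\xi^n)\le H_\mu(\beta)+\sum_{i=0}^{n-1}H_\mu(\varphi_{-i}\xi\mid\beta)\le\log\bigl(1+N(K,n,\varepsilon)\bigr)+n\,\omega(\delta).$$
By (3), $\lim_nH_\mu(\xi^n)/n\le h+\omega(\delta)$. Let $\delta\to0$ and take the supremum over $\xi$. ∎

**Proposition 7.** *If an invariant probability measure $m$ satisfies (4), then each of $\underline h_{\rm BK}(m)$, $h_{\rm Kat}(m)$ and $h_{\rm KS}(m)$ is at least $h$.*

*Proof.* **Brin–Katok.** This is immediate from (4).

**Katok.** Given $\theta$, choose a compact $K$ with $m(K)\ge1-\theta/4$, so that $m(K_T)\ge1-\theta/2$. Suppose some balls $B(y,\varepsilon_0/2,T)$ cover measure at least $\theta$. Then those that meet $K_T$ cover measure at least $\theta/2$. Each of these is contained in a ball $B(x,\varepsilon_0,T)$ with $x\in K_T$. By (4),
$$S_m(T,\varepsilon_0/2,\theta)\ge\frac{\theta}{2C_K}\,e^{hT}.$$

**Kolmogorov–Sinai.** We use Mañé's first-return partition [Ma] (see also [R]), with (3) in place of a Lipschitz bound. Fix a compact set $K$. For $k\ge1$, let $E_k\subset K_k$ be the set of points of $K$ whose first return to $K$ under $\varphi_1$ occurs at time $k$. The sets $\varphi_iE_k$, for integers $0\le i<k$, are pairwise disjoint. So $\sum_kk\,m(E_k)\le1$.

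By (3), we can partition each $E_k$ into at most $Ce^{(h+1)k}$ pieces of $d_k$-diameter at most $\varepsilon_0/2$. All these pieces, together with $M\setminus\bigcup_kE_k$, form a countable partition $\xi$.

We have $-u\log u\le au+e^{-a}$ for $u\ge0$, since the maximum of $-u\log u-au$ is $e^{-a-1}$. Applying this with $a=(h+2)k$ to the pieces of $E_k$ gives
$$H_m(\xi)\le1+\sum_{k\ge1}\bigl((h+2)\,k\,m(E_k)+Ce^{-k}\bigr)<\infty .$$

Let $x\in K_n$, and let $0=t_0<\dots<t_r=n$ be the integer times in $[0,n]$ at which its orbit is in $K$. Let $y$ belong to the atom $\xi^n(x)$ of $\xi^n$ containing $x$. For each $i<r$, the points $\varphi_{t_i}x$ and $\varphi_{t_i}y$ lie in the same piece of $E_{t_{i+1}-t_i}$. So the two orbits stay within $\varepsilon_0/2$ of each other during $[t_i,t_{i+1}]$. Hence $\xi^n(x)\subset B(x,\varepsilon_0,n)$. By (4) and (1),
$$H_m(\xi^n)\ge\int_{K_n}-\log m(\xi^n(x))\,dm(x)\ge(2m(K)-1)\,hn-\log C_K .$$
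Thus $h_{\rm KS}(m)\ge(2m(K)-1)h$. Let $K$ exhaust $M$. ∎

**Proof of the Theorem.** By Lemma 4, $h=h_{\rm Gur}$. Proposition 5 shows that $h<\infty$ and provides $m$. Propositions 6 and 7 give $h_{\rm KS}(m)=h_{\rm Kat}(m)=h$ and
$$h\le\underline h_{\rm BK}(m)\le\overline h_{\rm BK}(m)\le h .$$
Proposition 6 applies to every invariant probability measure, so $h_{\rm var}\le h=h_{\rm KS}(m)\le h_{\rm var}$. ∎
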